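\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\tp}{{\mathsf T}}

\title{Test Functions, Pick Interpolation and Homogeneous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A57 (Primary), 47A13, 32M10, 32E30 (Secondary)}
\keywords{Test functions, Agler-Schur class, Nevanlinna-Pick, von Neumann's inequality, homogeneous domains}

\begin{document}

\begin{abstract}
Agler's interpolation theorem replaces the Pick problem by a positivity condition built from test functions. We determine on which bounded homogeneous domains such a condition can come close to solving the Pick problem for $H^\infty$. On a product of $r$ Euclidean balls, $2r$ linear test functions give a semidefinite criterion which, for $n$ nodes, is correct to within a factor $O((\log n)^r)$. On every other bounded homogeneous domain, every finite collection of holomorphic matrix valued test functions is off by a power of $n$. So is every finite dimensional collection, and no boundary regularity is assumed.
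\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^d$ be a bounded domain and $\Lambda\subset\Omega$ a finite set. For $\xi:\Lambda\to\C$, write $\|\xi\|_\Omega$ for the least norm of a function in $H^\infty(\Omega)$ extending $\xi$. The Pick problem asks for this number. In several variables the model answer is due to Agler.

\begin{theorem}[\cite{Ag,AM}]
Let $\Omega=\mathbb D^2$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\|\xi\|_\Omega\le M$;
\item there are positive kernels $\Gamma_1,\Gamma_2$ on $\Lambda$ such that
\[
M^2-\xi(z)\xi(w)^*=\Gamma_1(z,w)(1-z_1w_1^*)+\Gamma_2(z,w)(1-z_2w_2^*).
\]
\end{enumerate}
\end{theorem}

The coordinates in (ii) may be replaced by a matrix of polynomials \cite{AT,BB}, or by an arbitrary collection $\Psi$ of test functions \cite{DM,BG}. What the resulting condition computes is a norm $\|\xi\|_\Psi\ge\|\xi\|_\Omega$ attached to $\Psi$. Given the domain, one would like a small collection for which the two norms agree. Dritschel and McCullough \cite{DM} show that on an annulus a circle of test functions does this. In several variables exact agreement is rare, and we ask instead how slowly the ratio of the norms can be made to grow with the number $n$ of nodes.

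This is a question about von Neumann's inequality for $n\times n$ matrices. On the polydisk $\mathbb D^d$ with its coordinate functions, the inequality fails for $d\ge3$ \cite{Va}, and according to a recent preprint of Ray \cite{Ray} it fails with every constant. However Daher, adapting work of Bourgain \cite{Bo}, proved that the loss is $O((\log n)^d)$; see \cite[Corollary 4.21]{Pi}. On the ball the usual test function is the row of coordinates. Hartz, Richter and Shalit \cite{HRS} showed that the constant for $n\times n$ row contractions is at most exponential in $n$, and at least $n^{1/8}$. Kiri \cite{Ki} extended the exponential bound to products of balls and, conditionally, to matrix balls. Tuples which are both row and column contractions were studied in \cite{DGK,KM}, where the issue is the inequality with constant one.

We settle the alternative between logarithmic and power growth for all bounded homogeneous domains, and for all finite dimensional choices of test functions. A polylogarithmic loss can be achieved exactly when the domain is a product of balls. In particular, the Pick problem for $H^\infty$ of the ball is solved to within a factor $O(\log n)$ by one explicit linear matrix inequality. On an irreducible Cartan domain of rank two or more, no such choice of test functions comes close.

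Several of our tools have a history. Lemma~\ref{lem:band} is a version for the ball of a factorization argument used on the disk in \cite[Chapter 4]{Pi} and \cite{Ha}. The representations giving the lower bound are of Foguel--Hankel type, and the use of random polynomials against von Neumann's inequality goes back to \cite{Va}. To handle test functions with no boundary regularity, we renorm these representations by parallel sums \cite{AD} and use Sogge's estimate for spherical harmonics \cite{So}.

\section{Preliminaries and Main Results}

\subsection{Test functions and admissible kernels}

By a \emph{collection of test functions} on $\Omega$ we mean a set $\Psi$ of holomorphic functions with values in the $p\times p$ matrices, $p$ fixed, such that $\sup_{\psi\in\Psi}\|\psi(z)\|<1$ for each $z\in\Omega$. Rectangular matrices are padded with zeros. A positive kernel $k$ on $\Lambda$ is \emph{admissible} if $(I-\psi(z)\psi(w)^*)k(z,w)$ is positive for all $\psi\in\Psi$. Let $\|\xi\|_\Psi\in[0,\infty]$ be the infimum of those $M>0$ for which $(M^2-\xi(z)\xi(w)^*)k(z,w)$ is positive for every admissible $k$.

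The next proposition is standard (compare \cite{AT,BB,DM}). Representations are applied to matrices entrywise.

\begin{proposition}\label{prop:dual}
The norm $\|\xi\|_\Psi$ is the supremum of $\|\pi(\xi)\|$ over the faithful unital representations $\pi$ of the algebra $\C^\Lambda$ on Hilbert spaces of dimension $|\Lambda|$ such that $\|\pi(\psi)\|\le1$ for all $\psi\in\Psi$.

If $\Psi$ is finite, then $\|\xi\|_\Psi\le M$ if and only if there are positive $p\times p$ matrix valued kernels $\Gamma^\psi$ on $\Lambda$ with
\begin{equation}\label{eq:agler}
M^2-\xi(z)\xi(w)^*=\sum_{\psi\in\Psi}\sum_{a,b}\Gamma^\psi_{ab}(z,w)\,\bigl(I-\psi(z)\psi(w)^*\bigr)_{ab}.
\end{equation}
In this case $\xi/M$ extends to a transfer function in the unit ball of $H^\infty(\Omega)$.
\end{proposition}

The \emph{loss} of $\Psi$ is the nondecreasing function
\[
\kappa_\Psi(n)=\sup\bigl\{\|f|_\Lambda\|_\Psi:\ f\in H^\infty(\Omega),\ \|f\|_\infty\le1,\ |\Lambda|\le n\bigr\}.
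\]
It is the best constant for which $\|\xi\|_\Psi\le\kappa_\Psi(n)\|\xi\|_\Omega$ whenever there are at most $n$ nodes.

\subsection{Finite dimensional collections}

If we take as test functions all members of the unit ball of $H^\infty(\Omega)$ vanishing at a given point, then there is no loss, but nothing has been learned. Some limit on size is therefore needed. Fix a base point in $\Omega$. Call $\Psi$ \emph{finite dimensional} if there is a constant $A$ with the following property. For each $R\ge1$, some subset of $\Psi$ with at most $e^{AR}$ elements approximates every member of $\Psi$ to within $e^{-R}$, uniformly on the Kobayashi ball of radius $R$ about the base point.

The choice of base point only affects $A$. Finite collections are finite dimensional. So is the image in $H^\infty$ of a bounded subset of Euclidean space under a H\"older continuous map. Since holomorphic maps contract the Kobayashi distance, the property is preserved when $\Psi$ is composed with a holomorphic map from another domain into $\Omega$.

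\subsection{The dichotomy}

Recall that $\Omega$ is \emph{homogeneous} if its biholomorphic automorphisms act transitively.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded homogeneous domain. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Omega$ is biholomorphic to a product of Euclidean balls;
\item there are a finite collection $\Psi$ of test functions and an $r$ such that $\kappa_\Psi(n)=O((\log n)^r)$; and
\item there is a finite dimensional collection $\Psi$ of test functions such that $\kappa_\Psi(n)<n^{1/100}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The theorem rests on an upper and a lower bound. Following \cite{DGK}, a commuting tuple $T=(T_1,\dots,T_d)$ is \emph{doubly contractive} if $\sum T_i^*T_i\le I$ and $\sum T_iT_i^*\le I$.

\begin{theorem}\label{thm:upper}
Let $\Omega=\B_{d_1}\times\dots\times\B_{d_r}$. There is a constant $C$, depending only on $\Omega$, with the following property. If $T=(T^{(1)},\dots,T^{(r)})$ is a commuting tuple of $n\times n$ matrices and each $d_j$-tuple $T^{(j)}$ is doubly contractive, then for every polynomial $f$,
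\[
\|f(T)\|\le C(\log 2n)^r\sup_\Omega|f|.
\]
Consequently, if $\Psi$ consists of the row and the column of coordinates of each factor, then $\kappa_\Psi(n)\le C(\log 2n)^r$.
\end{theorem}

Let $q(z)=z_1^2+z_2^2+z_3^2$. The \emph{Lie ball} is
\[
\LL=\bigl\{z\in\C^3:\ |z|^2+(|z|^4-|q(z)|^2)^{1/2}<1\bigr\}.
\]
It is a \emph{retract} of $\Omega$ if there are holomorphic maps $\LL\to\Omega\to\LL$ whose composition is the identity.

\begin{theorem}\label{thm:lower}
Suppose $\LL$ is a retract of the bounded domain $\Omega$, and $\Psi$ is a finite dimensional collection of test functions on $\Omega$. Then $\kappa_\Psi(n)\ge n^{1/100}$ for all sufficiently large $n$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:ingr} prepares the matrix estimates for Theorem~\ref{thm:upper}, the harmonic analysis for Theorem~\ref{thm:lower}, and the geometry which connects the two. The proofs are completed in Section~\ref{sec:proofs}. Section~\ref{sec:ex} gives examples and says what is left open.

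\section{Ingredients}\label{sec:ingr}

\subsection{Doubly contractive matrices}\label{sub:dc}

In this subsection and the next, $T$ is a doubly contractive $d$-tuple on a Hilbert space $H$ of dimension at most $n$, with joint eigenvalues in $\B_d$. Constants $C$ depend only on $d$. The \emph{depth} of $\lambda\in\B_d$ is $1-|\lambda|^2$. Put
\[
\Phi(X)=\sum T_i^*XT_i,\qquad Q_m=\Phi^m(I),
\]
so that $I=Q_0\ge Q_1\ge\dots\ge0$. If $Z_m(z)$ is the column of all $d^m$ words of length $m$ in $z_1,\dots,z_d$, then $|Z_m(z)|=|z|^m$ and $Q_m=Z_m(T)^*Z_m(T)$.

\begin{lemma}\label{lem:life}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item If every eigenvalue has depth at most $\epsilon$, then $I-Q_m\le mn\epsilon I$.
\item If every eigenvalue has depth at least $\eta$, then $Q_m\le 4n(m\eta)^{-1}I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T$ in upper triangular form, with eigenvalues $\lambda_1,\dots,\lambda_s$ along the diagonal. In case (i), the positive matrix $I-Q_1$ has trace at most $\sum(1-|\lambda_j|^2)\le n\epsilon$. Now use $I-Q_m=\sum_{i<m}\Phi^i(I-Q_1)$.

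For (ii), let $\phi_j$ be an automorphism of $\B_d$ taking $\lambda_j$ to $0$. By \cite[Theorem 2.2.2]{Ru},
\[
1-\ip{\phi_j(z)}{\phi_j(w)}=k_j(z)k_j(w)^*(1-\ip zw),\qquad k_j(z)=\frac{(1-|\lambda_j|^2)^{1/2}}{1-\ip z{\lambda_j}}.
\]
Define $\Phi_j$ from $\phi_j(T)$ as $\Phi$ was defined from $T$, and let $K_j(X)=k_j(T)^*Xk_j(T)$. These positive maps commute, and $1-\Phi_j=K_j(1-\Phi)$. In particular $\Phi_j(I)\le I$. Each entry of $\phi_j(T)$ is triangular with a zero in the $j$th diagonal place, so $\Phi_1\cdots\Phi_s=0$. Hence
\[
1=\sum_j\Phi_1\cdots\Phi_{j-1}K_j(1-\Phi).
\]
Apply this to $\sum_{i<m}Q_i$, whose image under $1-\Phi$ is $I-Q_m\le I$. We obtain $mQ_m\le\sum_j\|k_j(T)\|^2I$. Finally $\|\ip T{\lambda_j}\|\le|\lambda_j|$, and so $\|k_j(T)\|^2\le4/\eta$.
\end{proof}

Set $\theta=(16n)^{-6}$, and write $P_E$ for the orthogonal projection onto a subspace $E$.

\begin{lemma}\label{lem:orth}
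Let $E$ and $E'$ be invariant subspaces for $T$ and $0<\eta\le1$. If the eigenvalues on $E$ have depth at least $\eta$, and those on $E'$ have depth at most $\theta\eta$, then $\|P_{E'}P_E\|\le1/(16n)$.
\end{lemma}

\begin{proof}
Let $u\in E$ and $v\in E'$ be unit vectors and $m=\lceil(\eta\sqrt\theta)^{-1}\rceil$. Lemma~\ref{lem:life}, applied to the restrictions of $T$, gives
\[
|\ip uv|\le\ip{Q_mu}u^{1/2}+\ip{(I-Q_m)v}v^{1/2}\le(2+\sqrt2)\sqrt n\,\theta^{1/4}\le1/(16n).\qedhere
\]
\end{proof}

\subsection{Frequency bands}\label{sub:band}

Let $G(z)=\sum G_\alpha z^\alpha$ be a polynomial whose coefficients are operators commuting with $T$, or columns of such operators. Write $G(T)=\sum G_\alpha T^\alpha$, and let $\|G\|_\infty$ be the supremum of $\|G(z)\|$ over $\B_d$.

Let $d\zeta$ be normalized measure on the sphere and $D_j=\binom{j+d-1}{d-1}$. We use two standard identities \cite[Chapters 1 and 3]{Ru}. If $G_j$ is the part of $G$ homogeneous of degree $j$, then
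\begin{equation}\label{eq:repr}
G_j(z)=D_j\int G(\zeta)\ip z\zeta^j\,d\zeta,\qquad
\int\ip z\zeta^j\ip\zeta w^i\,d\zeta=\delta_{ij}\frac{\ip zw^j}{D_j}.
\end{equation}

\begin{lemma}\label{lem:band}
If $L\ge1$ is an integer and $G=\sum_{j=4L}^{16L}G_j$, then $\|G(T)\|\le C\|Q_L\|^{1/2}\|G\|_\infty$.
\end{lemma}

\begin{proof}
Let $G^\#=\sum D_jG_j$. As $D_j$ is a polynomial in $j$ of degree $d-1$, Bernstein's inequality on each slice gives $\|G^\#\|_\infty\le CL^{d-1}\|G\|_\infty$. Put
\[
a_\zeta=\sum_{j=2L}^{16L}\ip T\zeta^j,\qquad b_\zeta=\frac1L\sum_{j=L}^{2L-1}\ip T\zeta^j .
\]
In the product $a_\zeta b_\zeta$, the coefficient of $\ip T\zeta^j$ is $1$ for $4L\le j\le16L$. By \eqref{eq:repr} and commutativity,
\[
G(T)=\int a_\zeta\,G^\#(\zeta)\,b_\zeta\,d\zeta,
\]
where $a_\zeta$ acts on each entry of the column. The second identity in \eqref{eq:repr}, with the row and column conditions respectively, gives
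\[
\int a_\zeta a_\zeta^*\,d\zeta\le CL^{2-d}I,\qquad\int b_\zeta^*b_\zeta\,d\zeta\le CL^{-d}Q_L .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:window}
If all eigenvalues of $T$ have depth in $[\theta^3\epsilon,\epsilon]$, where $0<\epsilon\le1$, then $\|G(T)\|\le C\log(2n)\|G\|_\infty$.
\end{lemma}

\begin{proof}
Let $m=\lfloor(2n\epsilon)^{-1}\rfloor$ and $\tilde G=Z_m\otimes G$. By Lemma~\ref{lem:life}(i), $Q_m\ge I/2$, so $\|G(T)\|\le\sqrt2\,\|\tilde G(T)\|$. Moreover $\|\tilde G\|_\infty\le\|G\|_\infty$, and $\tilde G$ has no terms of degree below $m$.

Decompose $\tilde G$ on each slice by the dyadic de la Vall\'ee Poussin kernels, which are bounded in $L^1$. This gives a polynomial of degree less than $8$ and pieces $\tilde G^{(k)}$, $k\ge3$, with degrees in $(2^{k-1},2^{k+1})$. All have supremum norm at most $C\|G\|_\infty$. By \eqref{eq:repr}, the first contributes at most $C\|G\|_\infty$ when evaluated at $T$. The piece $\tilde G^{(k)}$ vanishes unless $2^k>(4n\epsilon)^{-1}$, and by Lemmas~\ref{lem:band} and~\ref{lem:life}(ii),
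\[
\|\tilde G^{(k)}(T)\|\le C\min\Bigl\{1,\Bigl(\frac{32n}{2^k\theta^3\epsilon}\Bigr)^{1/2}\Bigr\}\|G\|_\infty .
\]
The sum of these minima over the relevant $k$ is at most $C\log(2n^2\theta^{-3})\le C\log 2n$.
\end{proof}

\subsection{The Lie ball and a defect inequality}\label{sub:lie}

The domain $\LL$ is convex and balanced, and its Shilov boundary is $\{e^{it}x:x\in S^2\}$, where $S^2$ is the unit sphere of $\mathbb R^3$ \cite{Hua}. Give $S^2$ its normalized measure. Let $H^2$ be the closure of the polynomials in $L^2$ of the Shilov boundary. In $H^2$, different degrees are orthogonal, and the norm of a homogeneous polynomial is its norm in $L^2(S^2)$.

Let $\cH_j$ be the harmonic polynomials homogeneous of degree $j$, and $\Pi_j$ the projection of $L^2(S^2)$ onto $\cH_j$. Among homogeneous polynomials of degree $j$, the space $\cH_j$ is the orthogonal complement of the multiples of $q$. It has dimension $2j+1$, and $\|u\|_\infty^2\le(2j+1)\|u\|^2$ for $u\in\cH_j$.

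Fix an odd integer $N=2m+1$ and put
\[
\cA=\cA_-\oplus\cA_+,\qquad\cA_-=\bigoplus_{j\le m}\cH_j,\qquad\cA_+=\bigoplus_{m<j\le N}\cH_j .
\]
We identify $\cA$ with the quotient of the polynomial algebra by the ideal generated by $q$ and the monomials of degree $N+1$. Products are taken in this algebra unless we say otherwise, and a holomorphic function acts through its Taylor series. Note that $\cA_+$ is an ideal. Write $a=a_-+a_+$ for $a\in\cA$.

In this subsection and the next, $g$ is a $p\times p$ matrix function holomorphic near $\overline\LL$ with $\|g\|_\infty\le1$. Multiplication by $g$ on $\cA^p$ is a compression of multiplication on $(H^2)^p$, so it has norm at most $\|g\|_\infty$.

Call a Hilbertian seminorm $\|\cdot\|_\bullet$ on $\cA_-$ \emph{contractive} if $\|(gu)_-\|_\bullet\le\|g\|_\infty\|u\|_\bullet$ for all such $g$ and all columns $u\in\cA_-^p$. The original norm is contractive. Given $g$, a contractive seminorm has \emph{defect seminorms}
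\[
[u]_\bullet^2=\|u\|_\bullet^2-\|(gu)_-\|_\bullet^2,\qquad[v]_\bullet^2=\|v\|_\bullet^2-\|(g^\tp v)_-\|_\bullet^2 .
\]
Throughout, vectors named $u$ are measured with $g$, and vectors named $v$ with its transpose.

Let $Y\in\cH_N$ be real on $S^2$, and for $a\in\cA$ let $\ell(a)=\int_{S^2}a_NY$, where $a_N$ is the component of degree $N$. Counting degrees,
\begin{equation}\label{eq:split}
\ell(a_-b_-)=\ell(a_+b_+)=0,\qquad\text{and so}\qquad\ell(ab)=\ell(a_-b)+\ell(ab_-).
\end{equation}
For $v\in\cA_-^p$, let $\|v\|_Y$ be the norm of the functional $w\mapsto\ell(v^\tp w)$ on $\cA_+^p$. This seminorm is contractive, since $\ell((g^\tp v)_-^\tp w)=\ell(v^\tp gw)$ for $w\in\cA_+^p$. In terms of homogeneous components,
\begin{equation}\label{eq:S}
\|v\|_Y^2=\sum_{j\le m}\|\Pi_{N-j}(v_jY)\|^2=\ip{Sv}v,
\end{equation}
where the products $v_jY$ are taken pointwise on $S^2$. Here $S$ is a positive operator on $\cA_-$ preserving each $\cH_j$, applied entrywise. Define
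\[
B_g(u,v)=\ell(v^\tp gu),\qquad u,v\in\cA_-^p .
\]

We need the following criterion \cite{SF}. If $X_1$ and $X_2$ are contractions, then $\left(\begin{smallmatrix}X_1&0\\X&X_2\end{smallmatrix}\right)$ is a contraction if and only if for all $u$ and $y$,
\begin{equation}\label{eq:block}
|\ip{Xu}y|^2\le(\|u\|^2-\|X_1u\|^2)(\|y\|^2-\|X_2^*y\|^2).
\end{equation}

\begin{lemma}\label{lem:defect}
$|B_g(u,v)|\le[u]\,[v]_Y$ and $|B_g(u,v)|\le[u]_Y[v]$.
\end{lemma}

\begin{proof}
With respect to $\cA_-^p\oplus\cA_+^p$, multiplication by $g$ is a contraction of the above form. Let $y\in\cA_+^p$ represent the functional $w\mapsto\ell(v^\tp w)$. Then $\|y\|=\|v\|_Y$ and $\|X_2^*y\|=\|(g^\tp v)_-\|_Y$, while $\ip{Xu}y=B_g(u,v)$ by \eqref{eq:split}. So \eqref{eq:block} is the first inequality. The second follows on transposing.
\end{proof}

\subsection{Random harmonics}

Fix $p$, $A$ and $c_0>0$. From here on, constants may depend on these but not on $N$. If $\|g\|_\infty\le1-c_0/N$, then
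\begin{equation}\label{eq:floor}
\|u\|^2\le c_0^{-1}N[u]^2,\qquad\|v\|^2\le c_0^{-1}N[v]^2 .
\end{equation}
Put $J=\lfloor N^{1/9}\rfloor$ and $\tau=N^{19/40}$.

\begin{lemma}\label{lem:random}
Let $N$ be large, and let $\mathcal G$ be a set of at most $N^A$ functions $g$ with $\|g\|_\infty\le1-c_0/N$. There is a real $Y\in\cH_N$ such that
\begin{enumerate}[(i)]
\item $\|Y\|^2\ge N$ and $\|Y\|_\infty\le C(N\log N)^{1/2}$;
\item $\|S|_{\cH_j}\|\le CN(j+1)^{-1/2}\log N$ for all $j\le m$; and
\item $|B_g(u,v)|\le\tau[u][v]$ whenever $g\in\mathcal G$ and $u,v$ have degree at most $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Y_\nu)$ be a real orthonormal basis of $\cH_N$ and $Y=\sum\gamma_\nu Y_\nu$, with $\gamma_\nu$ independent standard Gaussians. We show that each statement holds with probability tending to $1$.

(i) The first bound is the law of large numbers. For the second, $Y(x)$ has variance $2N+1$ at each $x\in S^2$. By Bernstein's inequality on great circles, $\|Y\|_\infty$ is at most twice the maximum of $|Y|$ on a suitable set of $O(N^2)$ points. A union bound applies.

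(ii) Define $R_\nu:\cH_j\to\cH_{N-j}$ by $R_\nu v=\Pi_{N-j}(vY_\nu)$. By \eqref{eq:S}, $\|S|_{\cH_j}\|=\|\sum\gamma_\nu R_\nu\|^2$. The operators $\sum R_\nu^*R_\nu$ and $\sum R_\nu R_\nu^*$ commute with rotations, and so are scalar. The kernel of $\Pi_j$ is $(2j+1)P_j(x\cdot y)$, where $P_j$ is the Legendre polynomial. Thus their common trace is
\[
(2N+1)(2j+1)(2N-2j+1)\,\frac12\int_{-1}^1P_NP_jP_{N-j}=(2j+1)(2N-2j+1)\frac{a_ja_{N-j}}{a_N}.
\]
Here $a_j=2^{-j}\binom{2j}j\asymp2^j(j+1)^{-1/2}$ is the leading coefficient of $P_j$. Dividing by the dimensions, both scalars are at most $\sigma^2=CN(j+1)^{-1/2}$. By \cite[Theorem 1.5]{Tr}, the probability that $\|\sum\gamma_\nu R_\nu\|\ge t$ is at most $(2N+2)e^{-t^2/2\sigma^2}$. Take a union bound over $j$.

(iii) Fix $g$, $u$ and $v$. In this paragraph products are ordinary products of functions, not reduced modulo $q$. Let $h$ be the homogeneous part of degree $N$ of $v^\tp gu$, so that $B_g(u,v)=\int hY$. For $x\in S^2$, repeat the proof of Lemma~\ref{lem:defect} on the slice $\lambda\mapsto\lambda x$. The algebra is now $\C[\lambda]/(\lambda^{N+1})$ with the Hardy space norm, and $\ell$ is the coefficient of $\lambda^N$, so the two seminorms coincide. We get
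\[
|h(x)|\le\delta_u(x)\delta_v(x),\qquad\delta_u(x)^2=\sum_{j\le m}\bigl(|u_j(x)|^2-|(gu)_j(x)|^2\bigr),
\]
with $\delta_v$ defined likewise from $g^\tp$. Reduction modulo $q$ is an orthogonal projection, so $\int\delta_u^2\le[u]^2$ and $\int\delta_v^2\le[v]^2$. Together with \eqref{eq:floor}, this gives
\[
\|h\|_{L^1}\le[u][v],\qquad\|h\|_{L^\infty}\le(2J+1)\|u\|\|v\|\le CJN[u][v].
\]

Sogge's theorem \cite{So} states that $\|f\|_{L^6}\le CN^{1/6}\|f\|_{L^2}$ for $f\in\cH_N$. By duality and H\"older's inequality,
\[
\|\Pi_Nh\|_{L^2}\le CN^{1/6}\|h\|_{L^{6/5}}\le CN^{1/3}J^{1/6}[u][v].
\]
The left side is the standard deviation of the Gaussian variable $B_g(u,v)$. The columns of degree at most $J$ form a space of dimension $p(J+1)^2$, so its unit ball for either defect norm has a $\frac14$-net with at most $e^{CJ^2}$ points. The norm of a bilinear form is at most twice its maximum on a pair of such nets. A union bound over the nets and over $\mathcal G$ now gives (iii) with the constant $CN^{1/3}J^{7/6}\le CN^{25/54}$. For large $N$ this is less than $\tau$.
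\end{proof}

\subsection{A retract}

\begin{lemma}\label{lem:retract}
A bounded homogeneous domain either is biholomorphic to a product of balls or has $\LL$ as a retract.
\end{lemma}

\begin{proof}
By \cite{VGP}, the domain is biholomorphic to a homogeneous Siegel domain
\[
\mathcal D=\{(w,u)\in\mathcal Z_\C\times U:\ \operatorname{Im}w-\Theta(u,u)\in\mathcal V\}.
\]
Here $\mathcal V$ is a homogeneous cone in a real vector space $\mathcal Z$, and $\Theta$ is Hermitian with $\Theta(u,u)\in\overline{\mathcal V}\setminus\{0\}$ for $u\ne0$. Moreover, the linear automorphisms $t$ of $\mathcal V$ for which there is a $b\in GL(U)$ with $t\Theta(u,u)=\Theta(bu,bu)$ act transitively on $\mathcal V$. The map $(w,u)\mapsto(w,0)$ retracts $\mathcal D$ onto the tube over $\mathcal V$.

By Ishi's theorem \cite{Is} (see also \cite[Section 3]{GI}), we may take $\mathcal V$ to be the positive definite members of a space $\mathcal Z$ of real symmetric $r\times r$ block matrices, of the following kind. The diagonal blocks are arbitrary multiples of the identity. For $l>k$, the $(l,k)$ blocks range independently over subspaces $\mathcal Z_{lk}$, and $XX^\tp\in\mathbb RI$ for $X\in\mathcal Z_{lk}$.

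Suppose some $\mathcal Z_{lk}$ is nonzero, and choose $X$ in it with $XX^\tp=I$. The Lie ball is biholomorphic to the set of complex matrices $\left(\begin{smallmatrix}\alpha&\beta\\\beta&\gamma\end{smallmatrix}\right)$ with positive definite imaginary part. Map this set into the tube by placing $\alpha I$, $\gamma I$, $\beta X$ and $\beta X^\tp$ in the blocks $(k,k)$, $(l,l)$, $(l,k)$ and $(k,l)$. Place $iI$ in the other diagonal blocks and zero elsewhere. For a real unit vector $e$, compression to the vectors $X^\tp e$ in block $k$ and $e$ in block $l$ is a left inverse. So $\LL$ is a retract.

Otherwise $\mathcal V$ is the positive orthant of $\mathbb R^r$, and $\Theta=(\Theta_1,\dots,\Theta_r)$ with $\Theta_k\ge0$ and $\sum\Theta_k>0$. The diagonal elements of the transitive group above have finitely many orbits. They therefore have finite index in the divisible group of all positive diagonal matrices, and so exhaust it. Hence the polynomial $\det\sum s_k\Theta_k$ changes only by a constant factor when the $s_k$ are rescaled independently, and is a monomial. Its degree in $s_k$ is the rank of $\Theta_k$, so these ranks sum to $\dim U$. The forms $\Theta_k$ then split $U$ as a direct sum. Thus $\mathcal D$ is the product of the domains $\{\operatorname{Im}w_k>|u_k|^2\}$, each biholomorphic to a ball.
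\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:dual}}

The diagonal kernel $\delta_{zw}$ is admissible, so every admissible kernel is a limit of invertible ones. For an invertible kernel $k$, multiplication on $H^2(k)$ is a faithful unital representation $\pi$ of dimension $|\Lambda|$, and all such representations arise in this way. Since $\|\pi(\psi)\|\le1$ exactly when $(I-\psi(z)\psi(w)^*)k(z,w)$ is positive, and similarly for $\xi/M$, the first assertion follows.

Let $\Psi$ be finite. The right sides of \eqref{eq:agler} form a convex cone, which is closed because $\|\psi(z)\|<1$. Its dual cone consists of the Hermitian $k$ for which each $(I-\psi(z)\psi(w)^*)k(z,w)$ is positive. Summing a geometric series shows that such a $k$ is positive, and hence admissible. Admissibility is preserved by $k(z,w)\mapsto c(z)k(z,w)c(w)^*$. So the bipolar theorem shows that \eqref{eq:agler} is equivalent to $\|\xi\|_\Psi\le M$.

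Finally, factor the $\Gamma^\psi$ to write the right side of \eqref{eq:agler} as $h(z)(I-Z(z)Z(w)^*)h(w)^*$, with $h$ a row and $Z$ a finite direct sum of test functions. There is then a unitary $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ which, acting on the right, takes $(h(z)Z(z),M)$ to $(h(z),\xi(z))$. Solving gives $\xi/M=D+CZ(I-AZ)^{-1}B$ on $\Lambda$. This function is holomorphic and bounded by $1$ on $\Omega$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\subsubsection{One ball}

Let $T$ be as in Subsection~\ref{sub:dc}, and $G$ a polynomial whose coefficients are operators commuting with $T$. We claim that, with no restriction on depths,
\begin{equation}\label{eq:oneball}
\|G(T)\|\le C\log(2n)\|G\|_\infty .
\end{equation}

Put $X=G(T)$. For $i\ge0$, let $M_i$ be the sum of the joint generalized eigenspaces of $T$ of depth at most $\theta^i$, and $N_i$ the sum of the others. Both are invariant under every operator commuting with $T$. Also $M_0=H$, and $M_i=0$ for large $i$. The spaces $M_i^\perp$ and $N_i^\perp$ are invariant under $T^*$, whose eigenvalues there have depth greater than $\theta^i$ and at most $\theta^i$ respectively. Lemma~\ref{lem:orth}, applied to $T$ and to $T^*$, gives
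\[
\|P_{M_{i+2}}P_{N_{i+1}}\|\le\frac1{16n},\qquad\|P_{N_{i+1}^\perp}P_{M_i^\perp}\|\le\frac1{16n}.
\]
Insert $I=P_{N_{i+1}}+P_{N_{i+1}^\perp}$ to the right of $X$ and use the invariance of $N_{i+1}$. It follows that
\begin{equation}\label{eq:offdiag}
\|P_{M_{i+2}}XP_{M_i^\perp}\|\le\frac{\|X\|}{8n}.
\end{equation}

Let $E_i$ be the projection onto $M_i\ominus M_{i+1}$. Then
\[
XE_i=(E_i+E_{i+1}+E_{i+2})XE_i+P_{M_{i+3}}XE_i .
\]
At most $n$ of the $E_i$ are nonzero. So by \eqref{eq:offdiag}, with $i+1$ in place of $i$,
\[
\|X\|\le\sum_{s=0}^2\max_i\|E_{i+s}XE_i\|+\frac{\|X\|}8 .
\]
Each block $E_{i+s}XE_i$ is a corner of the compression of $X$ to $M_i\ominus M_{i+3}$. This compression is multiplicative on the commutant of $T$. It takes $T$ to a doubly contractive tuple with depths in $[\theta^{i+3},\theta^i]$. Lemma~\ref{lem:window} therefore bounds each block by $C\log(2n)\|G\|_\infty$, which proves \eqref{eq:oneball}.

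\subsubsection{Products}

Replacing $T$ by $\rho T$ and letting $\rho\uparrow1$, we may assume that the joint eigenvalues lie in $\Omega$. Apply \eqref{eq:oneball} to $T^{(r)}$ and $G(\zeta)=f(T^{(1)},\dots,T^{(r-1)},\zeta)$, and argue by induction on $r$. This gives the inequality.

If a representation $\pi$ of $\C^\Lambda$ is contractive on the row and column of coordinates of each factor, then the images of the coordinates form a tuple of this kind. Every function in the unit ball of $H^\infty(\Omega)$ is a pointwise limit of polynomials bounded by $1$ on $\Omega$. The bound on $\kappa_\Psi$ now follows from Proposition~\ref{prop:dual}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We first construct a representation of $\cA$ which violates von Neumann's inequality, and then deform it to one supported on distinct points.

\begin{proposition}\label{prop:rep}
Let $N$ be large and odd, and $\mathcal G$ as in Lemma~\ref{lem:random}. There are an $F\in\cH_N$ with $\|F\|_\infty=1$ and a finite dimensional unital representation $\pi$ of $\cA$ such that
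\begin{enumerate}[(i)]
\item $\|\pi(g)\|\le1$ for all $g\in\mathcal G$;
\item $\|\pi(h)\|\le N\|h\|_\infty$ for every $p\times p$ matrix function $h$ holomorphic near $\overline\LL$; and
\item $\|\pi(F)\|\ge N^{1/45}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:random}. For $t>0$, define the parallel sum
\[
\|v\|_{(t)}^2=\min\bigl\{\|v'\|_Y^2+t\|v''\|^2:\ v=v'+v''\bigr\}.
\]
The minimum is attained at $v''_t=S(S+t)^{-1}v$ and $v_t'=v-v''_t$. Multiplying this decomposition by $g^\tp$ gives a competing decomposition of $(g^\tp v)_-$. Hence $\|\cdot\|_{(t)}$ is contractive, and
\begin{equation}\label{eq:par}
[v]_{(t)}^2\ge[v'_t]_Y^2+t[v''_t]^2 .
\end{equation}
With $k=600$, set
\[
\|v\|_*^2=\|v\|^2+\tau^{-2}\sum_{i=1}^k\|v\|_{(i\tau^2)}^2 .
\]
This norm is contractive, $\|v\|\le\|v\|_*\le C\|v\|$, and $[v]\le[v]_*$. We claim that
\begin{equation}\label{eq:key}
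|B_g(u,v)|\le C_1\tau[u]_*[v]_*,\qquad g\in\mathcal G,\quad u,v\in\cA_-^p ,
\end{equation}
for some constant $C_1\ge1$.

By partial fractions,
\[
\varphi(s):=\prod_{i=1}^k\frac s{s+i\tau^2}=\sum_{i=1}^kc_i\frac s{s+i\tau^2},
\]
where the $c_i$ do not depend on $\tau$ and $\sum c_i=1$. Put
\[
v''=\varphi(S)v=\sum c_iv''_{i\tau^2},\qquad v'=v-v''=\sum c_iv'_{i\tau^2}.
\]
By \eqref{eq:par} and the triangle inequality for the defect seminorms,
\[
[v']_Y\le C\tau[v]_*,\qquad[v'']\le C[v]_* .
\]
Decompose $u$ in the same way. Then
\[
B_g(u,v)=B_g(u,v')+B_g(u',v'')+B_g(u'',v''),
\]
and Lemma~\ref{lem:defect} bounds the first two terms by $C\tau[u]_*[v]_*$.

For the third term, write $u''=u^{\rm lo}+u^{\rm hi}$, where $u^{\rm lo}$ is the part of degree at most $J$, and similarly for $v''$. On degrees above $J$, Lemma~\ref{lem:random}(ii) gives
\[
\|S\|/\tau^2\le CN^{17/18-19/20}\log N\le N^{-1/200}.
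\]
Since $0\le\varphi(s)\le\min\{1,(s/\tau^2)^k\}$, we have $\|u''\|\le\|u\|$ and $\|u^{\rm hi}\|\le N^{-3}\|u\|$. In view of \eqref{eq:floor}, $[u^{\rm lo}]\le[u'']+\|u^{\rm hi}\|\le C[u]_*$. The same holds for $v$. So Lemma~\ref{lem:random}(iii) bounds $B_g(u^{\rm lo},v^{\rm lo})$ by $C\tau[u]_*[v]_*$. For the original norm, the form $B_g$ has norm at most $\|S\|^{1/2}\le C(N\log N)^{1/2}$. Hence, again by \eqref{eq:floor},
\[
|B_g(u'',v'')-B_g(u^{\rm lo},v^{\rm lo})|\le2N^{-3}\|S\|^{1/2}\|u\|\|v\|\le[u][v].
\]
This proves \eqref{eq:key}.

Let $c=(C_1\tau)^{-1}$. Give $\cA_-$ the norm $\|\cdot\|_*$, and its dual $\cA_-'$ the dual norm. On the orthogonal sum $\cA_-\oplus\cA_-'$ define
\[
\pi(f)(u,\lambda)=\bigl((fu)_-,\ v\mapsto\lambda((fv)_-)+c\,\ell(fuv)\bigr),\qquad f\in\cA .
\]
By \eqref{eq:split}, $\pi$ is unital and multiplicative. The operator $\pi(g)$ is lower triangular. Its diagonal blocks are $u\mapsto(gu)_-$ and the dual of $v\mapsto(g^\tp v)_-$, and its corner is the form $cB_g$. Thus \eqref{eq:block} and \eqref{eq:key} give (i). Estimating the blocks separately gives $\|\pi(h)\|\le(1+\|S\|^{1/2})\|h\|_\infty$, and so (ii).

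Finally, let $F=Y/\|Y\|_\infty$; the suprema of $|Y|$ over $S^2$ and over $\LL$ agree. Apply $\pi(F)$ to $(1,0)$ and evaluate the second component at $v=1$. This yields
\[
\|\pi(F)\|\ge\frac{c\,\|Y\|^2}{\|1\|_*^2\,\|Y\|_\infty}\ge\frac{N^{1/40}}{C(\log N)^{1/2}},
\]
which is (iii) for large $N$.
\end{proof}

\subsubsection{Reduction to the Lie ball}

Suppose $\iota:\LL\to\Omega$ has a holomorphic left inverse. Then $\Psi\circ\iota$ is a finite dimensional collection on $\LL$. Transporting nodes by $\iota$ and functions by the left inverse shows that $\kappa_\Psi\ge\kappa_{\Psi\circ\iota}$. So we may take $\Omega=\LL$, with base point $0$.

Let $\rho=1-1/N$ and $\psi_\rho(z)=\psi(\rho z)$. Put $c_0=\frac14(1-\sup_\psi\|\psi(0)\|)$. The Schwarz--Pick lemma on slices gives $\|\psi_\rho\|_\infty\le1-2c_0/N$. The set $\rho\overline\LL$ lies in the Kobayashi ball of radius $3\log N$ about $0$. So for some $A$ independent of $N$, there is a set $\Psi_N\subset\Psi$ with at most $N^A$ elements which approximates every $\psi\in\Psi$ to within $N^{-3}$ on $\rho\overline\LL$. Apply Proposition~\ref{prop:rep} to
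\[
\mathcal G=\{(1-c_0/N)^{-1}\psi_\rho:\ \psi\in\Psi_N\}.
\]
By (i) and (ii), for large $N$,
\begin{equation}\label{eq:strict}
\|\pi(\psi_\rho)\|\le1-c_0/N+N^{-2}\le1-c_0/(2N)\qquad\text{for all }\psi\in\Psi .
\end{equation}

\subsubsection{Passage to distinct nodes}

Choose a unit vector $x$ with $\|\pi(F)x\|=\|\pi(F)\|$, and renorm $\cA$ by
\[
\|a\|_\#^2=\|\pi(a)x\|^2+\|a\|^2 .
\]
Let $\mu_0(f)$ be multiplication by $f$ on $\cA$. This is a subrepresentation of the direct sum of $\pi$ and multiplication on $\cA$ with its original norm. By \eqref{eq:strict}, and since $\|1\|_\#^2=2$,
\begin{equation}\label{eq:mu}
\sup_\psi\|\mu_0(\psi_\rho)\|_\#\le1-c_0/(2N),\qquad\|\mu_0(F)\|_\#\ge N^{1/45}/\sqrt2 .
\end{equation}

As $q$ is irreducible, no nonzero harmonic polynomial vanishes on $\{q=0\}$. Hence there is a set $\Lambda\subset\{q=0\}\cap\frac12\LL$ of $\dim\cA=(N+1)^2$ points such that restriction $\cA\to\C^\Lambda$ is a linear bijection. For $0<t\le1$ the same is true of $t\Lambda$, and the inverse map has norm $O(t^{-N})$.

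For bounded holomorphic $f$, let $I_tf\in\cA$ be the element agreeing with $f$ on $t\Lambda$, and $I_0f$ the class of $f$ in $\cA$. On $t\Lambda$ we have $f-I_0f=O(t^{N+1})\|f\|_\infty$. Therefore $I_tf\to I_0f$ as $t\to0$, uniformly on bounded subsets of $H^\infty(\LL)$.

Define $\mu_t(f)a=I_t(fa)$, with the ordinary product of functions. This is a faithful unital representation of $\C^{t\Lambda}$ on $(\cA,\|\cdot\|_\#)$, and $\mu_t(f)\to\mu_0(f)$ uniformly on bounded sets. By \eqref{eq:mu}, for small $t$ we have $\|\mu_t(\psi_\rho)\|_\#\le1$ for all $\psi\in\Psi$, and $\|\mu_t(F)\|_\#\ge N^{1/45}/2$.

Now regard $\mu_t$ as a representation of the functions on $\rho t\Lambda$. It is then contractive on $\Psi$, and the role of $F$ is played by $F(z/\rho)=\rho^{-N}F(z)$, which is bounded by $4$ on $\LL$. Proposition~\ref{prop:dual} gives
\[
\kappa_\Psi\bigl((N+1)^2\bigr)\ge N^{1/45}/8
\]
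for all large odd $N$. Since $\kappa_\Psi$ is nondecreasing, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The loss is invariant under biholomorphic maps, so (i) implies (ii) by Theorem~\ref{thm:upper}. Clearly (ii) implies (iii). If (i) fails, then $\LL$ is a retract of $\Omega$ by Lemma~\ref{lem:retract}, and (iii) fails by Theorem~\ref{thm:lower}. \qed

\section{Examples}\label{sec:ex}

\subsection{The ball}

Let $\Lambda\subset\B_d$ have $n$ points. With the row and the column of coordinates as test functions, \eqref{eq:agler} reads
\[
M^2-\xi(z)\xi(w)^*=\Gamma_0(z,w)(1-\ip zw)+\sum_{a,b=1}^d\Gamma_{ab}(z,w)(\delta_{ab}-z_aw_b^*).
\]
The unknowns are a positive $n\times n$ matrix $\Gamma_0$ and a positive $nd\times nd$ matrix $(\Gamma_{ab})$. If they exist, a transfer function gives an interpolant in $H^\infty(\B_d)$ of norm at most $M$. If they do not, then by Theorem~\ref{thm:upper} every interpolant has norm greater than $M/(C_d\log2n)$.

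Without the last sum, this is the Pick condition for the Drury--Arveson space. The lower bound of \cite{HRS} shows that the von Neumann inequality of Theorem~\ref{thm:upper} is false if only the row condition is kept.

\subsection{Cartan domains}

Let $\Omega$ be the ball of $k\times l$ matrices with $k,l\ge2$. The usual test function is the matrix variable itself \cite{AT,BB}. By analogy with the ball, one might hope to do better by adjoining its transpose, or some of its exterior and tensor powers. Theorem~\ref{thm:main} shows that a power of $n$ is still lost, and that adjoining any finite dimensional collection of bounded holomorphic test functions does not change this.

The same holds on every irreducible bounded symmetric domain of rank at least two, the two exceptional domains included. It also holds on every bounded homogeneous domain which is not symmetric.

\subsection{What is left open}

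We have made no attempt to optimize the exponents $r$ and $1/100$. More importantly, Theorem~\ref{thm:main} does not separate bounded loss from logarithmic loss. On the disk and bidisk there is no loss. On the tridisk, the loss for the coordinate functions is unbounded by \cite{Ray}. We have not decided whether some finite collection of test functions on $\B_d$, $d\ge2$, has bounded loss.

\end{document}
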